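\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\SP{\textup{\#P}}
\def\NP{\textup{NP}}
\def\Q{\mathbb Q}
\def\K{\mathbb K}
\def\bk{{\mathbf k}}
\def\bn{{\mathbf n}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\legs}{legs}
\DeclareMathOperator{\links}{links}

\newcommand{\problemdef}[3]{
\medskip
\begin{tabular}{ll}
\multicolumn{2}{l}{\textsc{#1}}\\
\textbf{Instance:} & #2 \\
\textbf{Compute:} & #3
\end{tabular}\medskip}

\title{The complexity of counting non-crossing spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spanning trees of a graph are counted by a determinant, and the non-crossing
spanning trees of points in convex position by a product formula. We prove that
counting non-crossing spanning trees of an arbitrary planar point set is
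\SP-complete, even when all collinear triples of the set lie on a single line.
\end{abstract}

\maketitle

\section{Introduction}

Few counting problems are as well understood as the enumeration of \emph{spanning
trees}: by Kirchhoff's theorem, their number in any graph is a determinant. In the
geometric version of the problem, the vertices are points of the plane and the edges
are segments which may not cross. For $n$ points in convex position there are exactly
$\frac{1}{2n-1}\binom{3n-3}{n-1}$ such trees (see~\cite{FN}). For other point sets no
general formula is known, and the work has gone in two directions. One is extremal:
the largest number of trees on $n$ points in general position grows at an exponential
rate between $12.52$ and $141.07$~\cite{HM,HSS}. The other is algorithmic: the trees
can be counted in exponential time~\cite{Wet}, and in fact in time
$n^{O(\sqrt n)}$~\cite{MM}.

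The complexity of the problem has remained open. Eppstein~\cite{Epp} proved that
counting triangulations of a polygon with holes is \SP-complete, and he listed spanning
trees among the non-crossing structures whose counting complexity is undetermined. To
our knowledge, no hardness result was known for them, with or without collinear points.
We show that no geometric analogue of Kirchhoff's theorem should be expected.

\begin{thm}\label{t:main}
Counting non-crossing spanning trees of a finite set $P\subset\Q^2$ is \SP-complete.
Moreover, this holds for sets in which every collinear triple lies on the $x$-axis.
\end{thm}

We stress that the points on the $x$-axis are essential to the proof. The case of sets
in general position is not settled here (see Subsection~\ref{ss:gp}).

\smallskip

The difficulty is that a point set offers no way to forbid an edge. Our approach loosely
resembles that of Pak and Yang~\cite{PY}, who proved that counting domino tilings is \SP-complete
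for contractible regions in three dimensions. They first draw a hard instance using
wires. They then bring it into the restricted class by adding a \emph{frozen} part,
which looks the same in every tiling and does not disturb the wires. We borrow the general
notion of a frozen part. In our point sets no edge belongs to all trees, so the frozen part has to be
understood algebraically. We place many points on both sides of each edge to be frozen,
and expand the number of trees as a function of how many points were placed. One term
of this expansion comes only from trees which contain all of these edges.

The frozen edges enclose our wires. When two wires share an enclosure, they interact
slightly, and this is the source of hardness. To state it precisely, let $G$ be a plane
graph with edge weights $w_e$, in which some disjoint pairs of edges are marked as
\emph{twins}. Twins must be consecutive around a common vertex. Define
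\[
Z_\theta(G)\,=\,\sum_T\,\theta^{\tw(T)}\prod_{e\in T}w_e\,,
\]
where the sum is over the spanning trees of~$G$, and $\tw(T)$ is the number of twin
pairs contained in~$T$. For $\theta=1$ this is a determinant. No other value is
tractable.

\begin{thm}\label{t:twin}
For every rational $\theta\ne1$, computing $Z_\theta(G)$ is \SP-hard for plane graphs
with positive integer weights.
\end{thm}

Section~\ref{s:def} collects definitions and standard facts. We prove
Theorem~\ref{t:twin} in Section~\ref{s:twin}, and use its construction, with
$\theta=4/5$, to prove Theorem~\ref{t:main} in Section~\ref{s:main}. Further references
and open problems are in Section~\ref{s:fin}.

\bigskip

\section{Definitions and basic results}\label{s:def}

An \emph{edge} of a finite set $P\subset\Q^2$ is a segment which joins two points
of~$P$ and contains no third one. A set of edges is \emph{non-crossing} if any two of
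them meet at most in a common endpoint. Coordinates are written in binary, and all
reductions are polynomial time Turing reductions.

\problemdef{Non-crossing Spanning Trees}
{A finite set $P\subset\Q^2$.}
{The number of non-crossing spanning trees on~$P$.}

\noindent
This problem is clearly in~\SP. For hardness, we start from matchings, which need not
be perfect. A bipartite graph is \emph{$(2,3)$-regular} if all vertices in one class
have degree~$2$, and all vertices in the other class have degree~$3$.

\problemdef{Planar $(2,3)$-regular Matchings}
{A planar $(2,3)$-regular bipartite graph~$H$.}
{The number of matchings in~$H$.}

\begin{thm}[\cite{XZZ}]\label{t:xzz}
\textsc{Planar $(2,3)$-regular Matchings} is \SP-complete.
\end{thm}

The number of matchings is multiplicative over components, so we may assume that $H$ is
connected.

\smallskip

Let $\K=\Q(\sqrt3,\sqrt5)$, and put
\[
\lambda=2+\sqrt3,\qquad
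\Lambda=\Bigl\{\,2-\sqrt3,\ \tfrac{3-\sqrt5}2,\ 1,\ \tfrac{3+\sqrt5}2,\ 2+\sqrt3\,\Bigr\}.
\]
Thus $\lambda$ is the largest element of~$\Lambda$, and its conjugate $\lambda^{-1}$ is
the smallest. An \emph{exponential polynomial} is a function of positive integers
$\bn=(n_1,\dots,n_s)$ given by a finite sum
\[
f(\bn)=\sum_{\nu}p_\nu(\bn)\,\nu_1^{n_1}\cdots\nu_s^{n_s},
\]
where the $\nu_i\in\K$ are nonzero and the $p_\nu$ are real polynomials. We call
$p_\nu$ the \emph{coefficient} of the \emph{base}~$\nu$.

\begin{lem}\label{l:exp}
Suppose that all $\nu_i$ lie in a given set of size~$A$, and that all $p_\nu$ have
degree less than~$B$ in each variable. Then the $p_\nu$ are determined by the values of
$f$ on $\{1,\dots,AB\}^s$, through a nonsingular linear system over~$\K$. If $f$ takes
rational values, then $p_\nu\in\K[\bn]$, and $p_{\tau(\nu)}=\tau(p_\nu)$ for every
automorphism $\tau$ of~$\K$.
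\end{lem}

\begin{proof}
For $s=1$, the functions $n^d\nu^n$ form a basis of solutions of a linear recurrence of
order~$AB$ (see~\cite[\S4.1]{Sta}). The general case is a tensor product. The last
claim follows by applying~$\tau$ to the expansion, which is unique by the first claim.
\end{proof}

\bigskip

\section{Proof of Theorem~\ref{t:twin}}\label{s:twin}

\subsection{Reduction construction}
Let $H$ be a connected plane $(2,3)$-regular bipartite graph with $n$ vertices and $N$
edges. Call its two classes \emph{upper} and \emph{lower}. We construct a graph $G$
with twins, together with a straight line drawing in which every edge crosses the
$x$-axis~$L$. We begin with a folklore lemma.

\begin{lem}\label{l:order}
The edges of $H$ can be numbered $e_1,\dots,e_N$, in polynomial time, so that the edges
at two vertices of the same class never alternate. That is, there are no
$i<j<i'<j'$ with $e_i,e_{i'}$ at one of these vertices and $e_j,e_{j'}$ at the other.
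\end{lem}

\begin{proof}
Around each lower vertex, join every two consecutive neighbors by an arc which follows
the two edges inside their common face. These arcs cross neither each other nor~$H$,
and they connect all upper vertices. Choose a spanning tree among them. The boundary of
a thin neighborhood of this tree is a simple closed curve which separates the classes
and crosses each edge once. Number the edges along it. Two vertices on the same side of
the curve have disjoint stars, so their edges cannot alternate.
\end{proof}

The vertices of $H$ are also vertices of~$G$. Let $R=10^4N$. A vertex whose first and
last edges are $e_i$ and $e_j$ is placed at $(10i,\,R^{j-i+1})$ if it is upper, and at
$(10i+8,\,-R^{j-i+1})$ if it is lower.

For each edge $e_i=mm'$, where $m$ is upper, we add a \emph{gadget} with ten vertices
(see Figure~\ref{f:gadget}). They are the translates by $(10i,0)$ of
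\[
\begin{array}{lllll}
a_1=(0,-1), & a_2=(1,1), & a_3=(2,-2), & a_4=(3,\tfrac12), & a_5=(6,-2),\\[2pt]
b_1=(8,1), & b_2=(7,-1), & b_3=(6,2), & b_4=(5,-\tfrac12), & b_5=(2,2).
\end{array}
\]
The edges of $G$ fall into four \emph{types}, and an edge of type~$j$ has weight~$w_j$:
\begin{enumerate}
\item the edges of the paths $a_1\dots a_5$ and $b_1\dots b_5$, and the edge from $b_1$
to the vertex $a_1$ of the next gadget, if there is one;
\item the twin pairs $\{a_3m,\,a_3b_5\}$ and $\{b_3m',\,b_3a_5\}$;
\item the edge $a_5b_5$;
\item the edges $a_1m$ and $b_1m'$.
\end{enumerate}
The four edges going to $m$ or $m'$ are the \emph{legs} of the gadget. The edges
$a_3b_5$, $b_3a_5$ and $a_5b_5$ are its \emph{links}.

\begin{figure}[hbtp]
\begin{tikzpicture}[scale=0.72]
\draw[dashed,gray] (-1,0)--(9.3,0) node[right,black]{$L$};
\coordinate (a1) at (0,-1); \coordinate (a2) at (1,1); \coordinate (a3) at (2,-2);
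\coordinate (a4) at (3,0.5); \coordinate (a5) at (5.7,-2);
\coordinate (b1) at (8,1); \coordinate (b2) at (7,-1); \coordinate (b3) at (6,2);
\coordinate (b4) at (5,-0.5); \coordinate (b5) at (2.3,2);
\draw (-1,0)--(a1)--(a2)--(a3)--(a4)--(a5);
\draw (9,0)--(b1)--(b2)--(b3)--(b4)--(b5);
\draw[very thick] (2,3)--(a3)--(b5);
\draw[very thick] (6,-3)--(b3)--(a5);
\draw[thick,dotted] (a5)--(b5) (a1)--(0,3) (b1)--(8,-3);
\foreach \p in {a1,a2,a3,a4,a5,b1,b2,b3,b4,b5} \fill (\p) circle (2.3pt);
\node[below] at (a1) {$a_1$}; \node[above] at (a2) {$a_2$}; \node[below] at (a3) {$a_3$};
\node at (3.15,-0.35) {$a_4$}; \node[below left] at (a5) {$a_5$};
\node[above] at (b1) {$b_1$}; \node[below] at (b2) {$b_2$}; \node[above] at (b3) {$b_3$};
\node at (4.85,0.35) {$b_4$}; \node[above right] at (b5) {$b_5$};
\node at (1,3.3) {to $m$}; \node at (7,-3.3) {to $m'$};
\end{tikzpicture}
\caption{The gadget of an edge $mm'$. Twins are bold, and types 3 and 4 are dotted.}
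\label{f:gadget}
\end{figure}

We now adjust the drawing. Move each vertex other than the $a_5$ and $b_5$ by less than
$1/100$. Then put each $b_5$ on the leg $a_3m$ and each $a_5$ on the leg $b_3m'$, within
$1/10$ of the positions listed above. Do this so that $\{a_3,b_5,m\}$ and
$\{b_3,a_5,m'\}$ are the only collinear triples. Finally, shift each $b_5$ to the right
and each $a_5$ to the left by a small $\eta>0$.

\subsection{Proof of correctness}
We need to check the drawing, and to recover the matchings of~$H$.

\begin{lem}\label{l:plane}
For all sufficiently small $\eta>0$, the drawing of $G$ is plane, no three vertices are
collinear, and every edge crosses~$L$.
\end{lem}

\begin{proof}
Inside the strip $|y|\le 3$, every leg stays within $1/20$ of a vertical line, so the
picture there is that of Figure~\ref{f:gadget}. It remains to compare the legs of two
vertices of the same class, say upper. By Lemma~\ref{l:order}, there are two cases. If
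their index sets span disjoint intervals, then a vertical line separates their legs.
Otherwise, all indices of one vertex lie between two consecutive indices of the other.
The outer vertex is then higher by a factor of about $R^2$ or more. Up to the height of
the inner vertex, the outer legs stay within $1/20$ of the vertical, and so they miss
the inner legs.
\end{proof}

\begin{lem}\label{l:match}
Let $\theta\ne1$. Given any nonzero multiple of the polynomial $Z_\theta(G)$ in
$w_1,\dots,w_4$, one can compute the number of matchings of $H$ in polynomial time.
\end{lem}

\begin{proof}
The edges of type~1 form $N+1$ disjoint paths $A_0,\dots,A_N$. The leading coefficient
$Z'$ of $Z_\theta(G)$ as a polynomial in $w_1$ counts the trees containing all of them.
Contract these paths. The gadget of $e_i=mm'$ now has three parallel links
$A_{i-1}A_i$, two parallel legs $A_{i-1}m$, and two parallel legs $A_im'$. Let
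$\overline G$ be obtained by merging each of these families into one edge. A merged leg
has total weight $\alpha=w_2+w_4$, and a merged link has total weight
$\beta=2w_2+w_3$.

Write $\theta^{\tw(T)}=\sum_S(\theta-1)^{|S|}$, where $S$ runs over the sets of twin
pairs contained in~$T$, and identify a twin pair with its leg. This gives
\[
Z'=\sum_{\overline T}\sum_S\bigl((\theta-1)w_2^2\bigr)^{|S|}\,
\alpha^{\legs(\overline T)-|S|}\,\beta^{\links(\overline T)-|S|}.
\]
Here $\overline T$ is a spanning tree of $\overline G$, and $S$ is a set of its legs
which belong to distinct gadgets, the links of all these gadgets being in~$\overline T$.

Since $w_2,\alpha,\beta$ are independent linear forms, we can read off the coefficient
of $w_2^{2j}\alpha^{n-j}\beta^{N-j}$. It comes from the trees with all $N$ links and
with $n$ legs, one at each vertex of~$H$. Such a tree is just a map $\phi$ which assigns
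to every vertex of $H$ an incident edge. So the coefficient is $(\theta-1)^jc_j$, where
$c_j$ counts pairs $(\phi,S)$ such that $S$ is a set of $j$ vertices on which $\phi$ is
injective.

For fixed~$\phi$, the sum of $z^{|S|}$ is a product over the edges of~$H$. The factor is
$1$, $\,1+z$, or $1+2z=(1+z)^2-z^2$, according to whether the edge is chosen by zero,
one, or two of its endpoints. Expand the product, and let $M$ be the set of edges
contributing~$-z^2$. Then $M$ is a matching, and
\[
\sum_jc_jz^j=\sum_M(-z^2)^{|M|}(1+z)^{n-2|M|}\prod_{v\notin V(M)}\deg v
=\Bigl(\prod_v\deg v\Bigr)\sum_i h_i\Bigl(-\frac{z^2}6\Bigr)^{i}(1+z)^{n-2i},
\]
where $h_i$ is the number of matchings with $i$ edges. The polynomials
$z^{2i}(1+z)^{n-2i}$ are linearly independent. We therefore obtain all $h_i$ up to a
common factor, which is determined by $h_0=1$.
\end{proof}

The polynomial $Z_\theta(G)$ has four variables, so it can be interpolated from
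polynomially many values at positive integers. Theorem~\ref{t:twin} now follows from
Theorem~\ref{t:xzz}. \qed

\bigskip

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\subsection{Reduction construction}
Let $G$ be the graph drawn in Section~\ref{s:twin}, and let $V$ be its vertex set. We
enlarge $V$ in two steps: first by the endpoints of the edges to be frozen, and then by
the points which freeze them.

A \emph{wire} is either a twin pair or a single edge without a twin. Its
\emph{source}~$v$ is the common endpoint in the first case, and the lower endpoint in
the second. The other endpoints are its \emph{targets} $u_1,\dots,u_d$, where
$d\in\{1,2\}$, listed so that the edges $vu_i$ cross $L$ from left to right.

Take the point of $vu_1$ which lies beyond~$L$ at distance $1/4$ from it, and move it to
the left by about~$\zeta$, where $0<\zeta<\eta$. Call the result~$u_0$. In the same way,
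moving a point of $vu_d$ to the right gives~$u_{d+1}$. These two points are the
\emph{tips} of the wire, and the segments $vu_0$ and $vu_{d+1}$ are its \emph{walls}
(see Figure~\ref{f:wire}). The \emph{floor} $I$ of the wire is the open interval of $L$
between its walls. For $u\in\{v,u_0,\dots,u_{d+1}\}$, let $\Delta(u)$ be the closed
triangle with side $I$ and apex~$u$. Let $Q$ consist of $V$ and all tips.

\begin{figure}[hbtp]
\begin{tikzpicture}[scale=0.8]
\draw[dashed,gray] (-3.2,0)--(3.2,0) node[right,black]{$L$};
\coordinate (v) at (0,-2); \coordinate (u0) at (-2.1,0.8); \coordinate (u3) at (2.1,0.8);
\coordinate (u1) at (-0.7,2.6); \coordinate (u2) at (0.7,1.9);
\draw[very thick] (u0)--(v)--(u3);
\draw[thick,dotted] (u1)--(v)--(u2);
\foreach \p in {v,u0,u1,u2,u3} \fill (\p) circle (2.2pt);
\foreach \x in {1.05,1.2,1.35} {\fill (\x,0) circle (1.3pt); \fill (-\x,0) circle (1.3pt);}
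\foreach \x in {1.68,1.84} {\draw[fill=white] (\x,0) circle (1.5pt); \draw[fill=white] (-\x,0) circle (1.5pt);}
\node[below] at (v) {$v$}; \node[above] at (u0) {$u_0$}; \node[above] at (u3) {$u_3$};
\node[above] at (u1) {$u_1$}; \node[above] at (u2) {$u_2$};
\end{tikzpicture}
\caption{A wire with two targets, stretched horizontally. The walls are bold. On~$L$,
inner points are black and outer points are white.}
\label{f:wire}
\end{figure}

\begin{lem}\label{l:geom}
One can choose $\eta$, $\zeta$ and the tips so that the following hold for every wire.
\begin{enumerate}
\item[(a)] No three points of $Q$ are collinear, and the point where a wall crosses $L$
lies on no other line spanned by~$Q$.
\item[(b)] The points of $Q$ which can be joined to a point of $I$ without crossing the
two walls are exactly $v,u_0,\dots,u_{d+1}$.
\item[(c)] No line through two of the points $u_0,\dots,u_{d+1}$ meets the closure
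of~$I$.
\item[(d)] The triangle $\Delta(u)$ contains no point of $Q$ other than~$u$. Triangles
of different wires meet at most in a common apex. In particular, walls do not cross.
\end{enumerate}
\end{lem}

\begin{proof}
For $\eta=0$, a wire lies on a ray from its source, and this ray contains no other
vertices. It meets the strip $|y|\le1/4$ only within the wire, so it also avoids the
limiting positions of the tips of other wires. As $\eta\to0$, the gap between the two
tips shrinks, while their distance from $L$ stays fixed. Hence, within a fixed disk
containing~$Q$, the region visible from $I$ shrinks to this ray. The targets lie inside
the cone spanned by the walls, so they are visible. This gives~(b) for small~$\eta$.
Also, for small~$\eta$, the convex hulls of two wires meet at most in a common vertex.

Fix such an $\eta$ and let $\zeta\to0$. The floor tends to the intersection of $L$ with
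the convex hull of the wire. When $d=2$, the line $u_1u_2$ misses this intersection,
because $L$ separates $v$ from $u_1$ and~$u_2$. A line through a tip and another $u_i$
meets the cone spanned by the walls only away from~$L$. This gives~(c). Each $\Delta(u)$
tends to a subset of the convex hull of the wire, and this subset contains no vertex of
$G$ other than~$u$. Together with~(c), this gives~(d). For~(a), choose the tips one at a
time, avoiding polynomially many lines.
\end{proof}

For each wall $\sigma$, choose a short interval $J_\sigma\subset L$ centered at
$\sigma\cap L$, which meets no other line spanned by~$Q$. The wall divides it into an
\emph{inner} half, lying in the floor, and an \emph{outer} half. We take these intervals
so short that the triangles spanned by a wall $\sigma$ and the outer half of $J_\sigma$
have interiors disjoint from each other and from all~$\Delta(u)$.

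All requirements so far are met by avoiding polynomially many algebraic conditions of
bounded degree, or by making a parameter smaller than every positive value at which one
of them changes. So all choices can be made in polynomial time, with rational numbers of
polynomial length.

A wall has the same type as its wire. Let $r_j$ be the number of walls of type~$j$, and
let $r=r_1+\dots+r_4$. Given positive integers $\bk=(k_1,\dots,k_4)$ and~$\ell$, do the
following for every wall $\sigma$ of type~$j$: put $k_j$ \emph{inner points} in the
inner half of~$J_\sigma$, and $\ell$ \emph{outer points} in the outer half, avoiding
$\sigma$ itself. Together with~$Q$, they form the set $P(\bk,\ell)$. All of its
collinear triples lie on~$L$. Let $f(\bk,\ell)$ be its number of non-crossing spanning
trees.

\subsection{Proof of correctness}
We first isolate the trees which contain all walls, and then extract $Z_{4/5}(G)$ from
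their number. We shall repeatedly use the following \emph{inversion rule}. Suppose that
$u,u'$ lie on the same side of~$L$, and that the line $uu'$ misses an interval of~$L$.
Then $u$ and $u'$ are seen in the same order from all points of this interval, say with
$u$ on the left. For two of its points $x,x'$, the segments $xu$ and $x'u'$ cross if and
only if $x$ is to the right of~$x'$.

For a set $W$ of walls, let $f_W$ count the trees which contain the walls in $W$ and no
other walls. Thus $f=\sum_Wf_W$. Divide the points on $L$ into \emph{groups} as follows.
A wall in $W$ gives two groups, its inner points and its outer points. A wall not in $W$
gives a single group, formed by all of its points.

\begin{lem}\label{l:transfer}
The number $f_W$ is an exponential polynomial in the sizes $n_1,\dots,n_s$ of the
groups. All entries of its bases lie in~$\Lambda$, and its coefficients have degree less
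than $6|Q|$ in each variable.
\end{lem}

\begin{proof}
Consider an edge from a point $x$ of some group to~$Q$, and an edge with no endpoint in
this group, which is not a wall outside~$W$. We claim that whether they cross does not
depend on the choice of $x$ in the group. Crossings are determined by the orientations
of triples of endpoints. Such an orientation can change only for a triple $a,b,x$, where
$\sigma=ab$ is a wall outside $W$ and $x\in J_\sigma$. The two edges are then $xa$ and
$bc$, up to symmetry. These never cross, since the line $bc$ leaves $a$ and all of
$J_\sigma$ on one side.

Fix the edges of the tree between points of~$Q$. For each group, fix also the lists of
its neighbors above and below~$L$, in left to right order. By the claim, these data
decide all crossings except those between edges at the same group, which are governed by
the inversion rule. The data do not depend on the $n_i$, so it suffices to treat one
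choice of data without crossings or cycles.

Build the tree by scanning the points of $L$ from left to right. The \emph{state}
consists of:
\begin{itemize}
\item the partition $\pi$ of $Q$ into components of the forest built so far;
\item the part of $\pi$ joined to the last scanned point, or the symbol $*$ if that
point is not yet joined to~$Q$;
\item the numbers $p$ and $q$ of upper and lower neighbors of the current group used so
far.
\end{itemize}
The next point may be joined to the previous one, provided no fixed edge passes between
them, and it must be so joined in state~$*$. It may also be joined to an interval of the
upper list starting at position $p$ or $p+1$, and similarly below. No cycle may be
created, both lists must be exhausted at the end of each group, and we must finish with
a connected graph. The number of trees therefore has the form
\[
\mathbf x\,B_1A_1^{n_1-1}\cdots B_sA_s^{n_s-1}\,\mathbf y,
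\]
where $B_i$ is the transition matrix for the first point of the $i$-th group, and $A_i$
is the one for its other points.

A transition of $A_i$ which changes $(\pi,p,q)$ increases $p+q-|\pi|$, and this quantity
takes at most $2|Q|$ values. So $A_i$ is block triangular. Let $M$ be the diagonal block
of some $(\pi,p,q)$, acting on row vectors. Here the new point can be joined only to the
previous point and to the current upper and lower neighbors. The number $c$ of these
neighbors is $0$, $1$ or~$2$. No two parts may be merged. Let $\mathbf e_*$ and
$\mathbf e_X$, for $X\in\pi$, be the basis vectors. Let $\mathbf g$ be the sum of
$\mathbf e_*$ and the $c$ vectors of the parts containing the current neighbors. Then
\[
\mathbf e_*M=\mathbf g,\qquad \mathbf e_XM=\mathbf e_X+\mathbf g,\qquad
\text{and hence}\qquad \mathbf gM=(c+2)\mathbf g-\mathbf e_*.
\]
It follows that $(M-1)\bigl(M^2-(c+2)M+1\bigr)=0$. So all diagonal blocks are
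annihilated by
\[
\chi(t)=(t-1)^3(t^2-3t+1)(t^2-4t+1),
\]
and $\chi(A_i)^{2|Q|}=0$. The set of roots of $\chi$ is~$\Lambda$, and the lemma follows.
\end{proof}

In particular, $f$ is an exponential polynomial in the five variables $\bk,\ell$. Let
$\Phi(\bk,\ell)$ be its coefficient of the base
\[
\nu^\circ=(\lambda^{r_1},\lambda^{r_2},\lambda^{r_3},\lambda^{r_4},\lambda^{-r}).
\]
Write $f_{\rm all}$ for the number of trees containing all walls. The next lemma says
that the walls are frozen as far as $\Phi$ is concerned.

\begin{lem}\label{l:frozen}
The polynomial $\Phi$ is the coefficient of $\nu^\circ$ in $f_{\rm all}$. It can be
computed in polynomial time with an oracle for \textsc{Non-crossing Spanning Trees}.
\end{lem}

\begin{proof}
Consider a term of~$f_W$. Each wall of type $j$ contributes one factor from $\Lambda$ to
the base of~$k_j$, and one factor from $\Lambda$ to the base of~$\ell$. To
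obtain~$\nu^\circ$, the first factor must always be the largest element~$\lambda$, and
the second must always be the smallest element~$\lambda^{-1}$. But a wall outside $W$
has a single group, of size $k_j+\ell$, so its two factors are equal. This proves the
first claim.

There are at most $(2r+1)^2$ products of at most $r$ elements of~$\Lambda$, and the
coefficients of $f$ have degree less than $6r|Q|$ in each variable. By
Lemma~\ref{l:exp}, we can find them from polynomially many values of~$f$, each taken on
a point set of polynomial size.
\end{proof}

We now look between the walls. A \emph{run} consists of $n$ consecutive points on~$L$, a
point $v$ on one side, and a list of $D\ge1$ points on the other side, obeying the
inversion rule. Call these $D+1$ points \emph{apexes}. Consider a non-crossing set of
edges, each of which joins one of the $n$ points to the next one or to an apex. The
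edges along $L$ divide the $n$ points into intervals, called \emph{blocks}. We require
that every block is joined to at least one apex, and to no apex twice.

A block joined to two or more apexes is a \emph{bridge}. It is \emph{simple} if it is
joined to $v$ and to exactly one other apex. The \emph{pattern} is the sequence of the
sets of apexes of the bridges, from left to right. Its \emph{rank}~$\rho$ is the sum,
over all bridges, of the number of apexes minus one.

\begin{lem}\label{l:run}
The number of such edge sets with a given pattern is an exponential polynomial in~$n$
with bases $\lambda$, $1$ and~$\lambda^{-1}$. The coefficient of $\lambda$ has degree at
most $D-1+\rho$. For a pattern which occurs, equality holds if and only if all bridges
are simple. The leading term is then
\[
\kappa_D\,\gamma^\rho\,\frac{n^{D-1+\rho}}{(D-1+\rho)!}\,,
\]
where $\gamma>0$ is an absolute constant, and $\kappa_D>0$ depends only on~$D$.
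\end{lem}

\begin{proof}
A block joined to just one given apex has generating function
$B=\sum_n nz^n=z/(1-z)^2$. In a sequence of such blocks, those joined to the list must
follow its order, and those joined to $v$ may appear anywhere. For a list of length~$D$,
these sequences have generating function
\[
\Gamma_D=\frac1{1-B}\Bigl(1-\frac B{1-B}\Bigr)^{-D}=\frac{(1-B)^{D-1}}{(1-2B)^D}\,.
\]
Note that $1-2B=(1-4z+z^2)/(1-z)^2$ has simple zeros at $\lambda^{\pm1}$, and that
$B=1/2$ at these points.

Suppose there are $s$ bridges, and that $i_t\le j_t$ are the first and last positions in
the list used by the $t$-th bridge. The pattern occurs only if $j_t\le i_{t+1}$ for
all~$t$, and its generating function is then
\[
\Gamma_{i_1}\,C_1\,\Gamma_{i_2-j_1+1}\,C_2\cdots C_s\,\Gamma_{D-j_s+1}.
\]
Here $C_t$ counts the ways to form the $t$-th bridge. Its coefficients are nonnegative
and polynomial in the size of the block, so its only pole is $z=1$, and
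$C_t(\lambda^{-1})>0$. The product has a pole of order $D+s-\sum_t(j_t-i_t)$ at
$z=\lambda^{-1}$. Since $s\le\rho$, this order is at most $D+\rho$, with equality exactly
when all bridges are simple. In that case each $C_t$ equals $C=\sum_n n^2z^n$, and the
product is
\[
\Gamma_D\Bigl(\frac C{1-2B}\Bigr)^{\rho}.
\]
Take $\kappa_D$ and $\gamma$ to be the limits of $(1-\lambda z)^D\,\Gamma_D$ and
$(1-\lambda z)\,C/(1-2B)$ as $z\to\lambda^{-1}$.
\end{proof}

Given a tree containing all walls, let its \emph{frame} be the set of its edges which
have no endpoint at an inner point. More generally, a frame is any non-crossing forest
on $Q$ and the outer points which contains all walls. Call a frame \emph{neutral} if
each of its components contains exactly one vertex of~$V$, and none of its edges crosses
a segment from a floor to a target of the same wire. Let $\Omega(\ell)$ be the number of
neutral frames.

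For a wire $\omega$, write $d_\omega$ for its number of targets, and $k_\omega$ for the
variable $k_j$ of its type. Put
\[
\delta=|V|-1+\sum_\omega(d_\omega+1),\qquad
Y(\bk)=Z_{4/5}(G)\,\prod_\omega k_\omega^{d_\omega+1},
\]
where $Z_{4/5}(G)$ is evaluated at
$(w_1,w_2,w_3,w_4)=(k_1/3,\,k_2/4,\,k_3/3,\,k_4/3)$.

\begin{lem}\label{l:top}
Fix $\ell$, and view $f_{\rm all}$ as an exponential polynomial in~$\bk$. The
coefficient of $(\lambda^{r_1},\dots,\lambda^{r_4})$ has total degree at most~$\delta$.
Its homogeneous part of degree $\delta$ is $\kappa\,\Omega(\ell)\,Y(\bk)$, where
$\kappa>0$ depends only on~$G$.
\end{lem}

\begin{proof}
Fix a frame $F$ and a wire. By Lemma~\ref{l:geom}(b), the inner points of the wire can
be joined only to each other and to $v,u_0,\dots,u_{d+1}$. By~(d), these edges never
cross the edges at inner points of another wire. Again by~(b), the only edges of $F$
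which can meet the floor are the \emph{direct} edges $vu_i$ to the targets.

Suppose that $F$ has no direct edge at this wire. An edge of $F$ has no endpoint in
$\Delta(u)$ other than~$u$, and it misses the floor. So it crosses either all or none of
the segments from the floor to~$u$. If $u$ is the source or a tip, it crosses none, since
it cannot cross a wall. By~(c), the $2k_\omega$ inner points thus form one run. Its list
consists of the two tips and the unobstructed targets, so $D-1\le d_\omega+1$.

Now suppose that $F$ has a direct edge $vu_i$. It separates the inner points of the two
walls, which then form two runs of $k_\omega$ points each. By the inversion rule, the
list of the left run lies within $u_0,\dots,u_i$, and that of the right run lies within
$u_i,\dots,u_{d+1}$. So the two values of $D-1$ have sum at most $d_\omega+1$.

Whether the runs complete $F$ to a spanning tree depends only on their patterns.
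Therefore $f_{\rm all}$ is a sum, over frames and patterns, of products of the numbers in
Lemma~\ref{l:run}. The base $(\lambda^{r_1},\dots,\lambda^{r_4})$ arises exactly when we
take the base $\lambda$ in every run.

If $F$ can be completed, then each of its components contains a vertex of~$V$. Indeed,
tips are joined to their sources, and outer points cannot be joined to inner points. So
$F$ has at most $|V|$ components, and the ranks of the patterns add up to the number of
components minus one. Hence the degree of the term is at most~$\delta$. Equality requires
that $F$ has $|V|$ components, which excludes direct edges. It also requires that no
target is obstructed, so that $F$ is neutral, and that all bridges are simple.

For a neutral frame, a simple bridge from $v$ to a tip would close a cycle. So the
bridges correspond to distinct edges of~$G$, and they complete $F$ to a tree if and only
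if these edges form a spanning tree of~$G$. Factor out of each run its leading term for
$\rho=0$, which is a positive constant times $k_\omega^{d_\omega+1}$. With
$n=2k_\omega$, what is left is
\[
\frac{\gamma n}{3}\quad\text{for }D=3,\ \rho=1;\qquad
\frac{\gamma n}{4}\quad\text{for }D=4,\ \rho=1;\qquad
\frac{\gamma^2n^2}{20}=\frac45\Bigl(\frac{\gamma n}4\Bigr)^2\quad\text{for }D=4,\ \rho=2.
\]
Up to a factor of $2\gamma$ per edge, these are the weights in $Z_{4/5}(G)$. Thus every
neutral frame contributes the same positive multiple of~$Y(\bk)$.
\end{proof}

Since $Y\ne0$, Lemmas~\ref{l:transfer} and~\ref{l:top} show that $\Omega$ is an
exponential polynomial,
\[
\Omega(\ell)=\sum_\mu\Omega_\mu(\ell)\,\mu^\ell,
\]
in which every base $\mu$ is a product of $r$ elements of~$\Lambda$. By
Lemma~\ref{l:frozen} and the uniqueness of the expansion, the part of $\Phi$ of degree
$\delta$ in $\bk$ is
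\begin{equation}\label{e:top}
\kappa\;\Omega_{\lambda^{-r}}(\ell)\;Y(\bk).
\end{equation}
We must make sure that this does not vanish.

\begin{lem}\label{l:nonzero}
The polynomial $\Omega_{\lambda^{-r}}$ is not zero.
\end{lem}

\begin{proof}
For each wall, divide its outer points into blocks, and join each block by a single edge
to one of the two endpoints of the wall. By the choice of the intervals~$J_\sigma$, these
edges and the walls form a neutral frame. The number of choices at one wall is the
coefficient of $z^\ell$ in $\Gamma_1=1/(1-2B)$, which is asymptotic to
$\kappa_1\lambda^\ell$. So $\Omega(\ell)$ is at least a positive constant times
$\lambda^{r\ell}$, for all large~$\ell$. All bases of $\Omega$ are positive and at
most~$\lambda^r$, and therefore $\Omega_{\lambda^r}\ne0$.

Now $\Omega$ takes integer values, and the automorphism of $\K$ given by
$\sqrt3\mapsto-\sqrt3$ and $\sqrt5\mapsto\sqrt5$ sends $\lambda^r$ to~$\lambda^{-r}$. By
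Lemma~\ref{l:exp}, it sends $\Omega_{\lambda^r}$ to $\Omega_{\lambda^{-r}}$.
\end{proof}

We can now finish the reduction. Given~$H$, construct $G$ and the sets $P(\bk,\ell)$,
and compute $\Phi$ by Lemma~\ref{l:frozen}. Take its part~\eqref{e:top}, and a power of
$\ell$ which occurs in it. The coefficient of this power is a nonzero multiple
of~$Y(\bk)$. Dividing by a known monomial and rescaling the variables, we obtain a
nonzero multiple of $Z_{4/5}(G)$. By Lemma~\ref{l:match}, it gives the number of
matchings of~$H$. Together with Theorem~\ref{t:xzz}, this proves Theorem~\ref{t:main}.
\qed

\bigskip

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:gp}
We conjecture that Theorem~\ref{t:main} holds for sets in general position. Our proof
does not survive a perturbation of the points on~$L$. Once these points are moved off the
line, non-consecutive points see each other, the number of states in
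Lemma~\ref{l:transfer} is no longer independent of the group sizes, and the expansion
into exponentials is lost.

\subsection{}
If the allowed edges are part of the input, then already the existence of a non-crossing
spanning tree is \NP-complete~\cite{JW,KLN}. For a point set, a tree always exists. In
this respect the problem resembles domino tilings in three dimensions, where deciding is
easy and counting is hard~\cite{PY}.

\subsection{}
The closest earlier result is that of Eppstein~\cite{Epp}. He also amplifies the weight
of chosen segments by adding many points, but in his setting the boundary of the polygon
is available to block unwanted edges. Our walls are a substitute for that boundary.
Amplification was recently used by Arenas, Schild and Subercaseaux~\cite{ASS} for
several problems of counting orderings, including one defined by planar point sets.

\subsection{}
Reductions by interpolation go back to Valiant~\cite{Val}, and their use with linear
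recurrences was developed by Vadhan~\cite{Vad} and by Xia, Zhang and Zhao~\cite{XZZ}.
Galois theory was used to justify interpolation by Cai, Guo and Williams~\cite{CGW}. The
hardness of counting matchings in planar graphs, which underlies Theorem~\ref{t:xzz}, is
due to Jerrum~\cite{Jer}. We have not seen elsewhere the device in
Lemma~\ref{l:frozen}, where an edge is frozen by asking for different eigenvalues on its
two sides.

\subsection{}
The polynomial $\Phi$ is the coefficient of an exponentially small term of~$f$, so the
reduction says nothing about approximate counting. For points in convex position, the
flip chain on non-crossing spanning trees is rapidly mixing~\cite{AFF}. It would be
interesting to know whether the number of trees can be approximated in polynomial time
for every point set.

\subsection{}
Our coordinates have polynomially many bits, but their magnitude is exponential. Is the
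problem still \SP-complete for subsets of a grid of polynomial size?

\bigskip

\end{document}
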